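\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb Z_{\ge0}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\title{Two-sided linear hashing and smooth lattice coverings\\ from a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lund's master theorem on
two-sided linear hashing~\cite{Lun}. Let $S\subseteq\F_q^n$ be nonempty
and put $\mu=|S|/q^b$. We show that a random linear map to $\F_q^b$ has
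a fiber on $S$ whose size differs from $\mu$ by more than $\tau\mu$ with
probability at most
\[
\frac4\tau\left[\left(1+\frac{3(q-1)}{\tau\mu}\right)^b-1\right].
\]
This implies both branches of the master theorem with their stated
constants, and shows that a mean of order $qb$ suffices over every
field. The earlier proof is a reduction to Furstenberg estimates of Dhar
and Dvir~\cite{DD} and Kumar and Mon~\cite{KM}. We need neither the
reduction nor the estimates. We count the zeros of one univariate
determinant, apply Jensen's inequality, and take independent copies of
the source.

Following Ordentlich, Regev, and Weiss~\cite{ORW}, we also recover
Lund's quadratic density bound for smooth lattice coverings, with a
better dependence on the error.
\end{abstract}

\section{Introduction}

\subsection{Balanced linear projections}
\label{sec:definitions}

Fix a prime power $q$, integers $1\le b\le n$, and a nonempty set
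$S\subseteq\F_q^n$, called the source. A linear map
$L:\F_q^n\to\F_q^b$ divides $S$ into $q^b$ fibers $S\cap L^{-1}(z)$,
some possibly empty, whose mean size is
\[
\mu=|S|/q^b.
\]
Given $\tau>0$, a fiber is \textbf{heavy} if it has more than
$(1+\tau)\mu$ points and \textbf{light} if it has fewer than
$(1-\tau)\mu$ points. A map with a heavy or light fiber is
\textbf{$\tau$-unbalanced}. As in \cite{Lun}, $\beta_S(b,\tau)$ denotes
the probability that a uniform random surjection is $\tau$-unbalanced.
We write $\beta^*_S(b,\tau)$ for the same probability for a uniform
random $b\times n$ matrix. The problem is to bound these probabilities
using only the size of the source.

\subsection{Hashing, Furstenberg sets, and determinants}
\label{sec:background}

Alon, Dietzfelbinger, Miltersen, Petrank, and Tardos \cite{ADMPT}
studied largest and empty fibers of random linear maps. Over $\F_2$,
Jaber, Kumar, and Zuckerman \cite{JKZ} used potential functions to
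control every fiber up to constant factors at a mean of order $b$.
Dhar and Dvir \cite{DD}, building on \cite{DDL}, obtained balance for
arbitrarily small $\tau$ by passing to Furstenberg sets, which have
large intersections with affine flats in many directions.

Lund's master theorem \cite[Theorem 1.5]{Lun} sharpens this approach,
and his is the only earlier proof of it that we know. That proof
descends from fibers to smaller flats using two variance estimates,
selects pairs of nested directions, and averages a Furstenberg bound
over quotient spaces. It imports two such bounds,
\cite[Theorem 6.14]{DD} and \cite[Corollary 2.17]{KM}. Both come from
the polynomial method. The first requires a refinement of the
Schwartz--Zippel lemma, and the second uses the method of multiplicity
gaps of Kumar and Mon.

We apply polynomials directly to the linear maps. The techniques we
combine have the following sources. Reading a direction from a leading
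coefficient is Dvir's idea \cite{Dvi}. Derivatives of growing order were
used for Kakeya sets by Dvir, Kopparty, Saraf, and Sudan \cite{DKSS},
and in higher rank by Kopparty, Lev, Saraf, and Sudan \cite{KLSS}. The
principle that a determinant of monomials is highly divisible when many
evaluation points are congruent belongs to the determinant method of
Bombieri and Pila \cite{BP}, in the forms due to Heath-Brown \cite{HB}
and Salberger \cite{Sal}. Our use of independent copies is a variant of
the random-rotation argument in \cite{EOT,ORW22,KM}.

\subsection{The mean bound and its predecessors}

For $\tau\le1$, we obtain one sufficient condition for all field sizes.

\begin{corollary}[Mean bound over every field]
\label{cor:mean}
Let $0<\tau\le1$ and $0<\delta<1$. If
\begin{equation}
\mu\ge\frac{15(q-1)b}{\tau^2\delta},
\label{eq:mean}
\end{equation}
then $\beta_S(b,\tau)\le\beta_S^*(b,\tau)<\delta$.
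\end{corollary}

\textbf{Comparison with Lund.} The hypotheses of each of
\cite[Corollaries 1.1--1.4]{Lun} imply \eqref{eq:mean}. At fixed $\tau$
and $\delta$, those results ask for a mean of order $q2^b$ in general,
of order $q^2$ when $q\ge16(b+2)$, and of order $b$ when $q$ is fixed.

\textbf{Comparison with the lower bounds.} For fixed $\tau,\delta<1$,
the order $qb$ is necessary in at least two ranges. For fixed $q$ this
is shown in \cite[Theorem 1.6]{Lun}, which extends
\cite[Proposition 2.2]{ADMPT}. For primes $q\to\infty$ with
$b\to\infty$ and $b=o(q^3)$, it follows from a construction in
\cite{KLSS}; see \cite[Proposition 4.1]{Lun}. We neither use nor reprove
these lower bounds.

\subsection{The master theorem and the algebraic input}

Our goal is the following statement.

\begin{theorem}[{Master theorem \cite[Theorem 1.5]{Lun}}]
\label{thm:master}
Let $\tau>0$, and let $a\ge1$ be an integer with $b+a<n$. Define
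$E=|S|/q^{b+a}$ and $\gamma=1-8(1+\tau)/(\tau^2E)$. If $\gamma>0$, then
\begin{equation}
\beta_S(b,\tau)\le\frac8{\tau^2E}
\min\left\{\left(\frac{1+q^{1-a}}\gamma\right)^{b+a},\quad
\frac4\gamma\exp\left(\frac{8(b+a)}{\gamma q^{a-1}}\right)\right\},
\label{eq:master}
\end{equation}
the second entry being present only if $\gamma q^{a-1}\ge8$. When
$\tau\le1$, the probability $\beta_S^*(b,\tau)$ is at most $9/8$ times
the right side.
\end{theorem}

We prove a stronger bound, which has no auxiliary dimension $a$ and no
hypothesis on the mean.

\begin{theorem}[Tail bound]
\label{thm:tail}
For every $\tau>0$,
\begin{equation}
\boxed{\;\beta_S(b,\tau)\le\beta_S^*(b,\tau)\le
\frac4\tau\left[\left(1+\frac{3(q-1)}{\tau\mu}\right)^b-1\right].\;}
\label{eq:tail}
\end{equation}
\end{theorem}

To see where this comes from, imagine an adversary who inspects $L$ and
selects an output $c(L)$. If the selected fiber tends to be heavy, then
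$Lx-c(L)$ is biased towards zero for a typical $x\in S$. The following
inequality limits the total bias that any selection rule can create.

\begin{proposition}[Selection inequality]
\label{prop:selection}
Let $L:\F_q^n\to\F_q^b$ be a uniform random linear map, let
$c(L)\in\F_q^b$ be any function of $L$, and put
$\pi(x,z)=\Pr[Lx-c(L)=z]$. Then
\begin{equation}
\sum_{x\in\F_q^n}\ \sum_{z\in\F_q^b}\pi(x,z)^{1+1/b}
\le1+\frac{q^n-1}q.
\label{eq:selection}
\end{equation}
\end{proposition}

Equality holds for $c=0$. If every distribution $\pi(x,\cdot)$ were
uniform, the left side would be $q^{n-1}$. The permitted excess is thus
$1-1/q$ for every $n$, so we may enlarge the ambient space at no cost.

The closest earlier arguments we know are the sharp Kakeya bound of Bukh
and Chao \cite{BC} and the Kakeya maximal estimates in \cite{EOT,Dha}.
In fact, the case $n=1$ of \eqref{eq:selection} and H\"older's
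inequality recover the bound of \cite{BC}, that a Kakeya set in
$\F_q^{b+1}$ has density at least $(2-1/q)^{-b}$.

\subsection{Smooth lattice coverings}

Let $K\subseteq\R^n$ be a convex body, meaning a compact convex set with
nonempty interior. For a lattice $\Lambda$ of covolume one, put
\[
\eta(K,\Lambda)=\sup_{x\in\R^n}
\left|\frac{|\Lambda\cap(K+x)|}{\vol(K)}-1\right|.
\]
A \textbf{Haar--Siegel random lattice} of a given covolume is drawn from
the unique $\mathrm{SL}_n(\R)$-invariant probability measure on lattices
of that covolume.

\begin{theorem}[Quadratic smooth-covering bound]
\label{thm:covering}
Let $0<\varepsilon,\Delta<1$, and suppose that
$2^n\ge\max\{2^{12}n/\varepsilon,\ 6/\Delta\}$. If a convex body
$K\subseteq\R^n$ satisfies
\[
\vol(K)\ge2^{21}\varepsilon^{-3}\Delta^{-1}n^2,
\]
then $\Pr[\eta(K,\Lambda)\ge\varepsilon]<\Delta$ for a Haar--Siegel
random lattice $\Lambda$ of covolume one.
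\end{theorem}

\textbf{Comparison with earlier covering bounds.} Ordentlich, Regev, and
Weiss \cite{ORW} reduced this problem to hashing and obtained a volume
threshold of order $n^3$. Lund \cite[Theorem 1.7]{Lun} lowered it to
$2^{52}\varepsilon^{-4}\Delta^{-1}n^2$ when
$2^n\ge2^{19}n/\varepsilon$ and $2^n>6/\Delta$.
Theorem~\ref{thm:covering} contains his result. We use the same
reduction, and save a factor $\varepsilon^{-1}$ because
\eqref{eq:mean} is linear in $q$.

\subsection{Organization}

Section~\ref{sec:projection} proves all the finite-field statements and
uses no result from the literature. Section~\ref{sec:covering} proves
Theorem~\ref{thm:covering} from Corollary~\ref{cor:mean}, Siegel's mean
value theorem, and the Rogers--Shephard inequality.

\section{Proofs of the projection theorems}
\label{sec:projection}

\subsection{Proof of the selection inequality}

For $i,m\in\N^b$ we write $|m|=\sum_sm_s$, $Z^m=\prod_sZ_s^{m_s}$, and
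$\binom mi=\prod_s\binom{m_s}{i_s}$. Inequalities between multi-indices
are coordinatewise.

Put $Q=q^n$. Fix an integer $D\ge1$, which will tend to infinity, and
let $\mathcal M=\{m\in\N^b:|m|\le D\}$ and $M=|\mathcal M|$. The $i$th
Hasse derivatives of the monomials of degree at most $D$ form the row
vector
\[
v_i(Z)=\left(\binom miZ^{m-i}\right)_{m\in\mathcal M},
\]
where an entry is zero unless $m\ge i$. The binomial theorem gives
Taylor's formula
\begin{equation}
v_i(Z)=\sum_{j\ge i}\binom ji(Z-z)^{j-i}\,v_j(z).
\label{eq:taylor}
\end{equation}
List the elements of $\F_Q$ as $\alpha_0,\ldots,\alpha_{Q-1}$, and
continue the list with period $Q$. To each $k\in\mathcal M$ attach a
point and an order of differentiation:
\[
y(k)=(\alpha_{k_1},\ldots,\alpha_{k_b})\in\F_Q^b,\qquad
i(k)=(\lfloor k_1/Q\rfloor,\ldots,\lfloor k_b/Q\rfloor).
\]
We first record classical Newton interpolation for these data.

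\begin{claim}[Newton interpolation]
\label{clm:newton}
The $M\times M$ matrix with rows $v_{i(k)}(y(k))$, $k\in\mathcal M$, is
nonsingular.
\end{claim}

\begin{proof}
Multiplying row $k$ by the coefficient vector of a polynomial of degree
at most $D$ gives the coefficient of $(Z-y(k))^{i(k)}$ in its expansion
about $y(k)$. Apply this to
\[
P_m(Z)=\prod_{s=1}^b\ \prod_{0\le r<m_s}(Z_s-\alpha_r),
\qquad m\in\mathcal M.
\]
The factor $Z_s-\alpha_{k_s}$ occurs exactly $\lfloor k_s/Q\rfloor$
times if $m_s=k_s$, and more often if $m_s>k_s$. So the result is
nonzero when $m=k$, and zero unless $m\le k$. The matrix of results is
therefore triangular in lexicographic order, with nonzero diagonal.
\end{proof}

We now replace each point $y(k)$ by a curve describing a linear map, and
compare the degree of the resulting determinant with its number of
zeros.

\begin{proof}[Proof of Proposition~\ref{prop:selection}]
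Identify $\F_q^n$ with $\F_Q$. Put $R=Q/q$, and let
$\Tr(T)=T+T^q+\cdots+T^R$ be the trace polynomial. As $y$ ranges over
$\F_Q^b$, the formula $L_yx=(\Tr(y_s^qx))_{s=1}^b$ lists every
$\F_q$-linear map $\F_Q\to\F_q^b$ exactly once. Define
\[
g_y(T)=\bigl(\Tr(y_s^qT)\bigr)_{s=1}^b-c(L_y)\in\F_Q[T]^b.
\]
Then $g_y(x)=L_yx-c(L_y)$ for $x\in\F_Q$. Since $y_s^{qR}=y_s$, we also
have $g_y(T)=yT^R+(\text{lower terms})$. Our determinant is
\[
\Phi(T)=\det\Bigl(v_{i(k)}\bigl(g_{y(k)}(T)\bigr)\Bigr)_{k\in\mathcal M}
\in\F_Q[T].
\]
Let $\phi(t)$ be the least possible sum of $|j|$ over $t$ distinct
multi-indices $j\in\N^b$. Thus
\[
\sum_{m\in\mathcal M}|m|=\phi(M),\qquad
I:=\sum_{k\in\mathcal M}|i(k)|\le\frac{\phi(M)}Q.
\]

\emph{The degree.} The $(k,m)$ entry of the determinant is the
corresponding entry in Claim~\ref{clm:newton} times
$T^{R(|m|-|i(k)|)}$, plus lower terms. By that claim, $\Phi$ is nonzero
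and
\begin{equation}
\deg\Phi=R\,(\phi(M)-I).
\label{eq:degree}
\end{equation}

\emph{The zeros.} Fix $x\in\F_Q$. Group the rows according to the value
$z=g_{y(k)}(x)\in\F_q^b$, and let $M_{x,z}$ be the size of the group
with value $z$. Expand each row about its own value $z$, using
\eqref{eq:taylor}. Every coordinate of $g_{y(k)}(T)-z$ is divisible by
$T-x$. Hence row $k$ is a combination of the constant rows $v_j(z)$, in
which the coefficient of $v_j(z)$ is divisible by
$(T-x)^{|j|-|i(k)|}$. Now expand $\Phi$ by multilinearity. A term
vanishes if two rows of the same group use the same $j$. In every other
term, the sum of $|j|$ over the group with value $z$ is at least
$\phi(M_{x,z})$. The multiplicity of $x$ as a root therefore satisfies
\begin{equation}
\ord_x\Phi\ge\sum_z\phi(M_{x,z})-I.
\label{eq:zeros}
\end{equation}

\emph{The comparison.} Summing \eqref{eq:zeros} over $x\in\F_Q$ and
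using \eqref{eq:degree} gives
\[
\sum_{x,z}\phi(M_{x,z})\le R\phi(M)+(Q-R)I
\le\left(1+\frac{Q-1}q\right)\phi(M).
\]
Let $D\to\infty$. Each residue class modulo $Q$ contains
$(1+o(1))(D/Q)^b/b!$ members of $\mathcal M$. So the points $y(k)$
become equidistributed in $\F_Q^b$, and $M_{x,z}/M\to\pi(x,z)$. When
multi-indices are listed by increasing $|j|$, the $t$th has
$|j|\sim(b!\,t)^{1/b}$, whence $\phi(t)\sim C_bt^{1+1/b}$ with $C_b>0$.
Thus $\phi(M_{x,z})/\phi(M)\to\pi(x,z)^{1+1/b}$, and
\eqref{eq:selection} follows.
\end{proof}

\subsection{Proof of the tail bound}

Convexity turns the selection inequality into a two-sided estimate for
the expected size of the selected fiber.

\begin{claim}[Mean of a selected fiber]
\label{clm:fiber}
With $L$ and $c$ as in Proposition~\ref{prop:selection}, suppose that
$\mathbb E\,|S\cap L^{-1}(c(L))|$ differs from $\mu$ by $d>0$, in either
direction. Then
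\[
1+\frac d\mu\le\left(1+\frac{2(q-1)}d\right)^b.
\]
\end{claim}

\begin{proof}
The function $\psi(u)=(1+u)^{1+1/b}-1-(1+1/b)u$ is convex and
nonnegative on $[-1,\infty)$. The numbers $u_{x,z}=q^b\pi(x,z)-1$ sum to
zero, so \eqref{eq:selection} says that
\[
\sum_{x,z}\psi(u_{x,z})
=q^{b+1}\sum_{x,z}\pi(x,z)^{1+1/b}-q^{n+b}\le q^b(q-1).
\]
Keep only the $q^b\mu$ terms with $x\in S$ and $z=0$. The average
$\bar u$ of these $u_{x,0}$ is $\pm d/\mu$, and Jensen's inequality
gives $\mu\psi(\bar u)\le q-1$.

The function $f(t)=(1+t)^{1/b}-1$ is concave with $f(0)=0$, so $f(t)/t$
is nonincreasing on $[-1,\infty)\setminus\{0\}$. For either sign of $u$,
it follows that
\[
\psi(u)=\left(1+\frac1b\right)\int_0^uf(t)\,dt\ge\frac{|u|}2f(|u|).
\]
Hence $(d/2)f(d/\mu)\le q-1$, which rearranges to the claim.
\end{proof}

A rare heavy fiber has little effect on an expectation. We therefore
hash enough copies of $S$ that one of them is likely to have such a
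fiber, and select it.

\begin{proof}[Proof of Theorem~\ref{thm:tail} for random matrices]
Let $\beta$ be the probability that a uniform matrix has a heavy fiber,
and assume $\beta>0$. Take the least $N\ge1$ with $(1-\beta)^N\le1/3$,
and put $\theta=1-(1-\beta)^N$. By minimality and the
arithmetic--geometric mean inequality,
\begin{equation}
\theta\ge\frac23,\qquad
\theta=\beta\sum_{j=0}^{N-1}(1-\beta)^j
\ge N\beta(1-\beta)^{(N-1)/2}\ge\frac{N\beta}2.
\label{eq:theta}
\end{equation}

Let $S'\subseteq(\F_q^{n+1})^N$ consist of the vectors having one block
in $S\times\{1\}$ and all other blocks zero. Its mean fiber size is
$N\mu$. A uniform linear map from $(\F_q^{n+1})^N$ to $\F_q^b$ acts on
the $j$th copy of $S$ by $x\mapsto L_jx+w_j$, where the matrices $L_j$
and vectors $w_j$ are independent and uniform.

With probability $\theta$, some $L_j$ has a heavy fiber on $S$. In that
case take the first such $j$ and the first $z$, in a fixed ordering, for
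which $S\cap L_j^{-1}(z)$ is heavy, and select $c=z+w_j$. Otherwise
select $c=0$. Condition on $L_1,\ldots,L_N$. The chosen copy, if there
is one, contributes more than $(1+\tau)\mu$ points to the fiber over
$c$. For every other copy $l$, the vector $c-w_l$ is uniform, so its
expected contribution is exactly $\mu$. The expected size of the
selected fiber thus exceeds $N\mu$ by some $d\ge\theta\tau\mu$.
Claim~\ref{clm:fiber} for $S'$ and \eqref{eq:theta} give
\[
1+\frac{\beta\tau}2\le1+\frac d{N\mu}
\le\left(1+\frac{2(q-1)}d\right)^b
\le\left(1+\frac{3(q-1)}{\tau\mu}\right)^b.
\]
So $\beta$ is at most half the right side of \eqref{eq:tail}.

The same argument applies to the probability of a light fiber, the
expected size now falling short of $N\mu$ by some $d\ge\theta\tau\mu$.
Adding the two estimates bounds $\beta_S^*(b,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail} for surjections]
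Sample a uniform matrix $L$, and then a uniform $(n-b)$-dimensional
subspace $U\subseteq\ker L$. By symmetry, $U$ is distributed as the
kernel of a uniform surjection. A heavy coset of $U$ lies inside a heavy
fiber of $L$. If $U$ has a light coset, then $\tau<1$, and $L$ has a
light fiber: either $U=\ker L$, or $L$ is not surjective and has an
empty fiber. Hence $\beta_S(b,\tau)\le\beta_S^*(b,\tau)$.
\end{proof}

\subsection{Proofs of the master theorem and the mean bound}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Put $t=q^{1-a}\le1$, $\lambda=8/(\tau E)$, and $w=(1+3t/8)^b$. The
hypothesis $\gamma>0$ gives $\lambda<1$, and $\mu=q^aE$ gives
$3(q-1)/(\tau\mu)\le3\lambda t/8$. By convexity, the bracket in
\eqref{eq:tail} is at most $\lambda(w-1)$. Since $(1+3t/8)^2\le1+t$, we
have $4(w-1)\le w^2\le(1+t)^b$. Therefore
\[
\beta_S(b,\tau)\le\beta_S^*(b,\tau)\le\frac8{\tau^2E}\,(1+q^{1-a})^b.
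\]
As $0<\gamma<1$ and $1+t\le e^t$, the last factor is at most each entry
of the minimum in \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
Here $t=3(q-1)b/(\tau\mu)$ is at most $\tau\delta/5$. The bracket in
\eqref{eq:tail} is then at most $e^t-1\le t/(1-t)<\tau\delta/4$.
\end{proof}

\section{Proof of the smooth-covering theorem}
\label{sec:covering}

The reduction in this section is due to Ordentlich, Regev, and Weiss
\cite{ORW}, and is also the one used in \cite{Lun}. A fine random
lattice serves as a grid for the body, and $\Lambda$ is the kernel of a
random hash of that grid. We include the details, which rest on two
classical results.

\textbf{Siegel's mean value theorem (\cite{Sie}).} If $G$ is a
Haar--Siegel random lattice of covolume $\kappa$ in $\R^n$, where
$n\ge2$, and $f$ is bounded, compactly supported, and Riemann
integrable, then
\[
\mathbb E\sum_{g\in G\setminus\{0\}}f(g)=\frac1\kappa\int_{\R^n}f.
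\]

\textbf{The Rogers--Shephard inequality (\cite{RS}).} Every convex body
$K\subseteq\R^n$ satisfies
$\vol(K-K)\le\binom{2n}n\vol(K)\le4^n\vol(K)$.

\medskip
We first check that a dense random lattice is a fine grid. The proof is
a standard second-moment estimate, followed by a simple form of Rogers's
completion argument \cite{Rog}.

\begin{claim}[A random grid covers]
\label{clm:grid}
Let $G$ be a Haar--Siegel random lattice of covolume $\kappa$, let $C$
be a convex body, and put $v=\vol(C)/\kappa$. Then
$\Pr[G+2C\ne\R^n]\le2/v$.
\end{claim}

\begin{proof}
On the torus $\R^n/G$ with its uniform probability measure, the function
$x\mapsto|C\cap(G+x)|$ has mean $v$ and second moment
$\kappa^{-1}\sum_{g\in G}\vol(C\cap(C+g))$. By Siegel's theorem, the
latter has expectation $v+v^2$. Chebyshev's inequality shows that the
image $A$ of $C$ in the torus omits a set of expected measure at most
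$1/v$. With probability at least $1-2/v$, therefore, $A$ has measure
greater than $1/2$. In that case $A$ meets $x-A$ for every $x$, so
$G+C+C=\R^n$, and $C+C=2C$ by convexity.
\end{proof}

A fine grid approximates both the translates of a body and its volume.
This is the discretization in \cite[Section 3]{ORW}.

\begin{claim}[Discretization]
\label{clm:discretization}
Let $G$ be a lattice of covolume $\kappa$ with $G+sK=\R^n$, where
$0<s<1/2$, and put $K_\pm=(1\pm s)K$. For every $x\in\R^n$ there are
$g_\pm\in G$ with $K_-+g_-\subseteq K+x\subseteq K_++g_+$. Moreover,
\[
(1-2s)^n\vol(K)\le\kappa\,|G\cap K_\pm|\le(1+2s)^n\vol(K).
\]
\end{claim}

\begin{proof}
Choose $g_\pm\in G$ with $x-g_+\in sK$ and $g_--x\in sK$. The inclusions
follow from convexity. Next choose a measurable fundamental domain
$P\subseteq sK$ for $G$, so that $-P$ is one as well. For $t=1\pm s$ we
have
\[
(t-s)K\subseteq(G\cap tK)-P,\qquad (G\cap tK)+P\subseteq(t+s)K.
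\]
Taking volumes proves the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
Write $V=\vol(K)$ and $s=\varepsilon/(16n)$. Bertrand's postulate gives
a prime $p$ with
\[
128/s\le p\le256/s=2^{12}n/\varepsilon\le2^n.
\]
Let $b$ be the least nonnegative integer with $Vp^b\ge(4/s)^n$. If
$b\ge1$, minimality gives
\begin{equation}
8^nVp^{b-n}<p\left(\frac{32}{sp}\right)^n\le2^{-n},
\label{eq:packing}
\end{equation}
and in particular $b<n$.

Sample a Haar--Siegel random lattice $G$ of covolume $p^{-b}$. Let
$\Lambda\subseteq G$ be the preimage of a uniform subspace of
codimension $b$ in $G/pG\cong\F_p^n$. Then $\Lambda$ has covolume one,
and its law is $\mathrm{SL}_n(\R)$-invariant. It is therefore a
Haar--Siegel random lattice, as in \cite[Proposition 2.1]{ORW22}.

By Claim~\ref{clm:grid} with $C=(s/2)K$, we have $G+sK=\R^n$ except with
probability at most $2\cdot2^{-n}$. If $b\ge1$, then Siegel's theorem,
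the Rogers--Shephard inequality, and \eqref{eq:packing} show that $pG$
has no nonzero point in $2(K-K)$, except with probability at most
$2^{-n}$. These exceptions have total probability at most
$3\cdot2^{-n}\le\Delta/2$. Fix a lattice $G$ outside them.

Put $S_\pm=G\cap K_\pm$ and $\mu_\pm=|S_\pm|/p^b$. Since
$2sn=\varepsilon/8$, Claim~\ref{clm:discretization} gives
\[
(1-\varepsilon/8)V\le\mu_\pm\le(1+\varepsilon/4)V.
\]
We assert that, with conditional probability greater than $1-\Delta/2$,
\begin{equation}
\bigl|\,|S_\pm\cap(\Lambda-g)|-\mu_\pm\bigr|\le\frac\varepsilon2\,\mu_\pm
\qquad\text{for both signs and all }g\in G.
\label{eq:cosets}
\end{equation}
If $b=0$, then $\Lambda=G$ and this is immediate. If $b\ge1$, each of
$S_+$ and $S_-$ maps injectively to $G/pG$, because its differences lie
in $2(K-K)$. Also
\[
\mu_\pm\ge\frac V2\ge\frac{2^{20}n^2}{\varepsilon^3\Delta}
\ge\frac{15pb}{(\varepsilon/2)^2(\Delta/4)}.
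\]
The assertion follows by applying Corollary~\ref{cor:mean} to the two
images, with $\tau=\varepsilon/2$ and $\delta=\Delta/4$.

Finally, $|S_\pm\cap(\Lambda-g)|=|\Lambda\cap(K_\pm+g)|$. When
\eqref{eq:cosets} holds, the inclusions in
Claim~\ref{clm:discretization} give, for every $x\in\R^n$,
\[
\left(1-\frac\varepsilon2\right)\left(1-\frac\varepsilon8\right)
\le\frac{|\Lambda\cap(K+x)|}V
\le\left(1+\frac\varepsilon2\right)\left(1+\frac\varepsilon4\right).
\]
Thus $\eta(K,\Lambda)\le7\varepsilon/8$ outside an event of probability
less than $\Delta$.
\end{proof}

\section*{LLM Use}

The proofs and text of this paper were produced by Claude, a language
model developed by Anthropic. They have not been independently refereed.

\begin{thebibliography}{ADMPT99}

\bibitem[ADMPT99]{ADMPT}
N.~Alon, M.~Dietzfelbinger, P.~B. Miltersen, E.~Petrank, and G.~Tardos.
Linear hash functions.
\emph{Journal of the ACM}, 46(5):667--683, 1999.

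\bibitem[BC21]{BC}
B.~Bukh and T.-W. Chao.
Sharp density bounds on the finite field Kakeya problem.
\emph{Discrete Analysis}, Article 26, 2021.

\bibitem[BP89]{BP}
E.~Bombieri and J.~Pila.
The number of integral points on arcs and ovals.
\emph{Duke Mathematical Journal}, 59(2):337--357, 1989.

\bibitem[DD24]{DD}
M.~Dhar and Z.~Dvir.
Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds.
\emph{TheoretiCS}, 3, Article 8, 2024.

\bibitem[DDL21]{DDL}
M.~Dhar, Z.~Dvir, and B.~Lund.
Simple proofs for Furstenberg sets over finite fields.
\emph{Discrete Analysis}, Article 22, 2021.

\bibitem[Dha22]{Dha}
M.~Dhar.
Maximal and $(m,\epsilon)$-Kakeya bounds over $\mathbb Z/N\mathbb Z$ for
general $N$. arXiv:2209.11443, 2022.

\bibitem[DKSS13]{DKSS}
Z.~Dvir, S.~Kopparty, S.~Saraf, and M.~Sudan.
Extensions to the method of multiplicities, with applications to Kakeya
sets and mergers.
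\emph{SIAM Journal on Computing}, 42(6):2305--2328, 2013.

\bibitem[Dvi09]{Dvi}
Z.~Dvir.
On the size of Kakeya sets in finite fields.
\emph{Journal of the American Mathematical Society}, 22(4):1093--1097, 2009.

\bibitem[EOT10]{EOT}
J.~S. Ellenberg, R.~Oberlin, and T.~Tao.
The Kakeya set and maximal conjectures for algebraic varieties over
finite fields.
\emph{Mathematika}, 56(1):1--25, 2010.

\bibitem[HB02]{HB}
D.~R. Heath-Brown.
The density of rational points on curves and surfaces.
\emph{Annals of Mathematics}, 155(2):553--598, 2002.

\bibitem[JKZ25]{JKZ}
M.~Jaber, V.~M. Kumar, and D.~Zuckerman.
Linear hashing is optimal.
In \emph{Proceedings of STOC 2025}, pages 245--255, 2025.

\bibitem[KLSS11]{KLSS}
S.~Kopparty, V.~F. Lev, S.~Saraf, and M.~Sudan.
Kakeya-type sets in finite vector spaces.
\emph{Journal of Algebraic Combinatorics}, 34:337--355, 2011.

\bibitem[KM26]{KM}
V.~M. Kumar and G.~Mon.
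List decoding, linear hashing, and Furstenberg over $\F_q$.
arXiv:2609.17020, 2026.

\bibitem[Lun26]{Lun}
B.~Lund.
Two-sided linear hashing and quadratic density bounds for smooth lattice
coverings. arXiv:2609.20351, 2026.

\bibitem[ORW22]{ORW22}
O.~Ordentlich, O.~Regev, and B.~Weiss.
New bounds on the density of lattice coverings.
\emph{Journal of the American Mathematical Society}, 35:295--308, 2022.

\bibitem[ORW25]{ORW}
O.~Ordentlich, O.~Regev, and B.~Weiss.
Bounds on the density of smooth lattice coverings.
\emph{Journal d'Analyse Math\'ematique}, 156:301--326, 2025.
Numbering as in arXiv:2311.04644v1.

\bibitem[Rog59]{Rog}
C.~A. Rogers.
Lattice coverings of space.
\emph{Mathematika}, 6:33--39, 1959.

\bibitem[RS57]{RS}
C.~A. Rogers and G.~C. Shephard.
The difference body of a convex body.
\emph{Archiv der Mathematik}, 8:220--233, 1957.

\bibitem[Sal23]{Sal}
P.~Salberger.
Counting rational points on projective varieties.
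\emph{Proceedings of the London Mathematical Society},
126(4):1092--1133, 2023.

\bibitem[Sie45]{Sie}
C.~L. Siegel.
A mean value theorem in geometry of numbers.
\emph{Annals of Mathematics}, 46(2):340--347, 1945.

\end{thebibliography}
\end{document}
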